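# The shortest entanglement distribution time of quantum repeaters with finite memory and Rydberg blocked ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a chain of $N$ nodes with $m$ memory qubits each can deliver Bell pairs through fibers of transmission $\eta$ and delay $\tau$. For small $\eta$ and large $m$, the shortest average time per pair is asymptotically $2\tau(N-1)/(\eta mN)$, uniformly in $N$. The lower bound holds for every adaptive protocol, every optical encoding and any bandwidth. It is matched by a scheme based on photon transmission and heralded absorption. With ideal collective control, one Rydberg blocked ensemble of $N_a$ atoms with $q$ storage levels acts as a node of $q\log_2N_a+O(1)$ qubits. This shortens the time of the repeater of Brion, Carlier, Akulin and Mølmer by a factor of order $q\log N_a\log N$, and no protocol on the same ensembles is asymptotically faster.

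## I. Introduction

Quantum networks need entanglement between distant nodes, and the probability that a photon crosses a fiber falls exponentially with its length. Quantum repeaters [1,2] therefore divide the line into short links, entangle each link in a heralded way, and join the links by entanglement swapping. Rydberg blockade makes the swapping deterministic in atomic ensembles [3].

Brion, Carlier, Akulin and Mølmer [4] proposed a repeater in which each node is a single blocked ensemble in a cavity, holding three collectively encoded qubits [5]. A photon is sent from each node to the next, and ionization heralds its absorption. Their average time per pair is

$$T_{\rm BCAM}=\tau\,\frac{\bar n(P_0,N)}{P_1}\simeq\frac{2\tau}{P_0P_1}\sum_{k=1}^{N/2}\frac1k .\tag{1}$$

Here $\tau$ is the delay of a link, $P_0\simeq\eta\ll1$ is the success probability of an attempt, $\bar n$ is the mean number of attempts, and $P_1$ is the probability that all swaps succeed.

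Faster protocols use multiplexing [6], sender–receiver and midpoint-source links [7,8], time-bin qudits [9] or optimized swapping orders [10]. In all of them, memory stays occupied while a herald travels. One may ask whether multiphoton codes, previously shared entanglement, or light kept circulating in the fibers could avoid this cost. The known general bounds [11–14] limit the entanglement per optical mode. They allow a rate per second that grows with the bandwidth, so they do not answer the question.

This paper answers it. We show that for $\eta\le1/3$ every protocol on a chain with $M$ memory qubits in total needs an average time per pair

$$T\ \ge\ \frac{2\tau\,(N-1)\,(\lfloor1/\eta\rfloor-2)}{M}.\tag{2}$$

To our knowledge this is the first bound on the rate per memory qubit and per second that covers arbitrary repeater protocols. We also show that it is asymptotically tight, including its constant, and that the ensembles of Ref. [4] reach it under ideal control.

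Section II defines the model. Section III gives the scheme, its average time and the lower bound. Section IV treats Rydberg ensembles, Sec. V compares with earlier work, and Sec. VI concludes. The derivations are in the appendices.

## II. The model

The nodes $v=1,\dots,N$ are a distance $L_0$ apart and start unentangled. In each direction, a fiber is a pure-loss channel of transmission $\eta=e^{-L_0/L_{att}}$. Light and classical messages cross a link in the time $\tau=L_0/c$.

A node may perform any local operation instantaneously, store any amount of classical data, and emit any state of light in any number of modes. We assume that all entropies are finite, as they are for finitely many outcomes and finitely many modes of finite energy. Our bounds do not depend on these numbers.

The limited resource is quantum storage. Everything stored at node $v$, whether in atoms, cavities or delay lines, must fit in a space of dimension $2^{m_v}$. We put $M=\sum_vm_v$ and allow $m_v=0$.

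The end nodes hand qubits to two output registers, $O_A$ and $O_B$. These are not counted as memory, and the protocol cannot act on a qubit once it has been handed over. A protocol *delivers $n$ pairs in time $\Theta$ with error $\varepsilon$* if:

1. after the time $\Theta$, each register contains $n$ qubits;
2. after local unitary corrections determined by the measurement outcomes, the $i$th qubits of the two registers form a Bell pair with infidelity at most $\varepsilon$, on average over $i$ and over the outcomes.

The shortest average time $T_{\min}$ is the infimum of $\lim\Theta/n$ over sequences of protocols with $n\to\infty$ and $\varepsilon\to0$. Throughout,

$$J=\lfloor1/\eta\rfloor-2,\qquad \kappa=h(\varepsilon)+\varepsilon\log_23,$$

where $h$ is the binary entropy and $\varepsilon\le3/4$.

## III. The scheme

### A. The different steps of the scheme

Let $m_v=m$ for all $v$. The scheme is a batched, two-directional form of the sender–receiver protocol [7,8].

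Each node reserves a buffer of $b$ qubits for each adjacent link, and one qubit for heralding. The other $s_0=m-2b-1$ qubits are senders. Node $v$ assigns $\lfloor s_0(N-v)/(N-1)\rfloor$ senders to its right link and the rest to its left link. Every link then has at least

$$s=\lfloor s_0N/(N-1)\rfloor$$

senders, and it uses $s$ of them. Time is divided into rounds of length $2\tau$.

1. At the start of a round, each sender emits a dual-rail photon maximally entangled with it.
2. After the time $\tau$, each node absorbs the photons that arrive, as long as its buffer has room. It heralds each absorption and reports it to the sender.
3. At the end of the round, both nodes know which attempts succeeded. They keep successful pairs in their buffers, in an agreed order, up to a total of $b$. All other qubits are reset. These three steps are repeated until the link holds a batch of $b$ pairs.
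4. An inner node whose two buffers are full performs $b$ Bell measurements. An end node whose buffer is full hands its $b$ qubits to the output. The node then notifies its neighbors.
5. A link starts its next batch one round after both of its nodes have completed step 4.

The Bell measurement outcomes fix the final Pauli corrections. Each link waits only for its two neighbors, which removes the logarithm of $N$ from Eq. (1).

### B. Average time and detected errors

**Result 1.** *With ideal local operations, for every $N\ge2$ and all $b,s\ge1$, the scheme achieves*

$$T\le\frac{2\tau}{s\eta}\left[1+\eta+\frac2{\sqrt b}+\frac{2+2s\eta}{b}\right].\tag{3}$$

Ref. [4] also allows local failures that are detected and affect only the qubits involved. In that case we run one batch at a time on the whole chain, and the end nodes release only the pairs whose swaps all succeeded. With $P_0$ and $P_1$ as in Eq. (1), this gives

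$$T\le\frac{2\tau}{sP_0P_1}\left[1+P_0+\sqrt{\frac{2\ln N}{b}}+\frac{\ln N+(N+1)sP_0}{b}\right].\tag{4}$$

Both expressions are derived in Appendix A. They include the return trip of the herald, which Eq. (1) omits.

### C. No protocol is faster

The following is our main result.

**Result 2.** *Let $\eta\le1/3$ and $N\ge2$. If any protocol delivers $n$ pairs in time $\Theta$ with error $\varepsilon$, then for every even integer $\beta\ge2$,*

$$n\,\big[1-(5+4\beta)\kappa\big]\le\Big(1+\frac2\beta\Big)\,\frac{M\,(\Theta/\tau+N+2)}{2(N-1)J}.\tag{5}$$

Letting $n\to\infty$, then $\varepsilon\to0$, then $\beta\to\infty$ gives Eq. (2). At a small fixed error, the choice $\beta\sim\kappa^{-1/2}$ gives Eq. (2) up to a factor $1-O(\sqrt\kappa)$. Local noise is a particular local operation, so the bound also holds for imperfect nodes.

The proof is in Appendix B. Its starting point is that the light lost in a fiber contains many shares that are interchangeable with the transmitted share. Before the herald returns, a memory cannot favor the transmitted share, so that share receives about $1/J$ of the memory's correlations.

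The difficulty is that the light in flight has unbounded dimension and may be entangled with other light anywhere along the chain. We therefore measure the entanglement across each link on a past light cone. When these quantities are summed over the links, the correlations between light and light drop out, and each memory is counted exactly once per round trip.

We now combine the two results. Take $b=\lceil m^{2/3}+m\sqrt\eta\,\rceil$ in Eq. (3), and use $J\ge1/\eta-3$ in Eq. (2). For $m\to\infty$ and $\eta\to0$, in any order,

$$\boxed{\;T_{\min}=\frac{2\tau}{\eta\,m}\,\frac{N-1}{N}\,\Big[1+O\big(m^{-1/3}+\sqrt\eta\big)\Big]\;}\tag{6}$$

with an error term that is uniform in $N$. The choice $b=\lfloor m/4\rfloor$ shows in addition that $T_{\min}$ is within absolute constant factors of $\tau/(\eta m)$ for all $m\ge4$, $\eta\le1/3$ and $N\ge2$.

## IV. A physical implementation

The atoms of Ref. [4] have a reservoir level, $q=6$ storage levels and three Rydberg levels. Each storage level is coupled to a Rydberg level, and the reservoir is coupled to all three. That protocol puts at most one atom in each storage level and so stores $q/2$ qubits.

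The same laser couplings control a much larger space. Assume perfect blockade and ideal pulses. Appendix C shows that they generate every unitary on the symmetric states of the ensemble, with arbitrary level populations. It also shows that this register can exchange qubits with the cavity. An ensemble of $N_a$ atoms is therefore a node with

$$m=\Big\lfloor\log_2\binom{N_a-1+q}{q}\Big\rfloor .$$

Conversely, the symmetric states with at most one Rydberg atom, together with at most one photon in the two cavity modes, span at most $12\binom{N_a+q}{q}$ dimensions. At fixed $q$, both counts equal $q\log_2N_a+O(1)$ qubits. Equations (2) and (3) then give the shortest time among all protocols that stay in this space:

$$T_{\min}=\frac{2L_0}{c}\;\frac{N-1}{N}\;\frac{e^{L_0/L_{att}}}{q\log_2N_a}\,\big[1+o(1)\big],\qquad N_a,\,L_0\to\infty .\tag{7}$$

This is shorter than Eq. (1), taken with $P_0=\eta$ and $P_1=1$, by a factor of order $q\log N_a\log N$.

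As an illustration, take the values of Ref. [4]: $L_0=100$ km, $L_{att}=22$ km, $\tau=0.5$ ms and $N=10$. Then $\eta\simeq0.0106$ and $J=92$. For $N_a=300$, the two counts are $39$ qubits and fewer than $44$ qubits. The formulas give:

| Protocol, with ideal local operations | Time per pair |
|---|---|
| Ref. [4], Eq. (1) | $\simeq0.21$ s |
| Any protocol with three qubits per node, Eq. (2) | $\ge27$ ms |
| Our scheme with $m=39$ and $b=5$, Eq. (3) | $\le7.5$ ms |
| Any protocol in the symmetric space, Eq. (2) | $\ge1.8$ ms |

Equation (7) and the third line of the table are statements about the ideal model. We prove that the required pulse sequences exist, but we do not bound their length. For hundreds of atoms, their duration and the accompanying Rydberg decay would not be negligible. Results 1 and 2 do not depend on this encoding and apply equally to nodes made of $m$ separate atoms.

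## V. Discussion

The closest earlier analysis is that of Jones *et al.* [8]. They compute the rates of three particular link protocols and identify the locking of memory during heralding as the bottleneck. Our scheme rearranges one of these protocols, and the gain from multiplexing is well known [6]. What is new is that no protocol escapes the bottleneck: each Bell pair costs at least $2\tau J$ of memory time, counted in qubit-seconds, for every link it crosses.

Stations without memory are included as nodes with $m_v=0$. Place one such station midway between two nodes of $m$ qubits, and let $\eta$ and $\tau$ refer to the whole distance. For $\eta\le1/9$, Eq. (2) gives

$$T\ge\tau\,(\lfloor\eta^{-1/2}\rfloor-2)/m .$$

The square-root scaling of the midpoint-source protocol [8] is therefore optimal, whatever the station does.

The capacity of a lossy chain is $-\log_2(1-\eta)$ ebits per mode [12,13]. Refinements account for lossy repeaters and for limited photon energy [14]. Equation (2) is stronger than the per-mode capacity as soon as a link carries more than about $m$ modes per round trip. Beyond that point, extra bandwidth cannot raise the leading-order rate.

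Our proof uses three known ideas:

- conditional mutual information as a measure of entanglement, and the chain-rule argument for its monogamy [15];
- conditioning on part of the lost light [11];
- the extendibility of lossy channels [16].

The quantities defined on light cones, and the identity (B5) that joins them along the chain, are the new ingredients.

The bound has two limits of scope. First, it requires high loss. For $\eta>1/2$, one-way error correction needs no heralds [17], and we do not treat the range $1/3<\eta\le1/2$. Second, it concerns Bell pairs. It does not cover key distribution in which the users measure at once and select their data afterwards.

## VI. Conclusion

We have found the shortest average time in which a repeater chain with finite memory and high link loss can deliver a Bell pair. It is asymptotically $2\tau(N-1)/(\eta M)$ for equal nodes, and this expression is an asymptotic lower bound for any distribution of the memory. For collectively controlled Rydberg ensembles, it replaces the time of one particular protocol by the optimum, Eq. (7). Short and robust pulse sequences for multiply occupied levels, and the exact optimum for nodes of only a few qubits, remain to be found.

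## Appendix A: Derivation of the average time of the scheme

Let $\Gamma_a$ denote a sum of $a$ independent exponential variables of mean one. We use two standard bounds [18]:

$$\Pr\big[\Gamma_a\ge a+\sqrt{2au}+u\big]\le e^{-u},\qquad \mathbb E\max_{1\le k\le N}\Gamma_a^{(k)}\le a+\sqrt{2a\ln N}+\ln N .$$

The number of attempts up to the first success is distributed as $\lceil\Gamma_1/|\ln(1-\eta)|\rceil$, which is at most $1+\Gamma_1/\eta$. A batch therefore takes a number of rounds

$$D\le1+\frac bs+\frac{\Gamma_b}{s\eta},\tag{A1}$$

independently for each link and each batch.

Let $F(v,i)$ be the round in which link $v$ completes batch $i$. Steps 4 and 5 give

$$F(v,i)\le\max_{|w-v|\le1}F(w,i-1)+1+D(v,i).$$

As in the analysis of queues with blocking [19], we unfold this recursion. Then $\max_vF(v,i)$ is bounded by a maximum over at most $N3^i$ paths. Each path has length at most $i(2+b/s)+\Gamma_{ib}/(s\eta)$.

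Apply the tail bound with $a=ib$ and $u=2i$, and a union bound over the paths. Except with probability $N(3/e^2)^i$, all links complete $i$ batches within

$$i\left[2+\frac bs+\frac{b+2\sqrt b+2}{s\eta}\right]$$

rounds. We stop at that time and fill any missing outputs with arbitrary qubits. This delivers $ib$ pairs with an error that vanishes as $i\to\infty$, and Eq. (3) follows.

For Eq. (4), replace $\eta$ by $P_0$ in Eq. (A1). Start each batch $N$ rounds after the slowest link has completed the previous one, so that all reports have reached all nodes. The mean number of rounds per batch is at most

$$N+1+\frac bs+\frac{b+\sqrt{2b\ln N}+\ln N}{sP_0}.$$

A batch yields $bP_1$ pairs on average, which gives Eq. (4).

## Appendix B: Derivation of the lower bound

Entropies are in bits. We use the chain rule, strong subadditivity and the resulting data processing inequality. We also use $I(A:U|V)\le2\log_2\dim A$, and the duality $S(U|V)=-S(U|W)$ for a pure state of $UVW$.

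### 1. Steps, shares and light cones

For $v+t$ even, let the *step* $(v,t)$ be everything node $v$ does in the interval $[(t-1)\tau,(t+1)\tau)$. Its inputs are the memory left by $(v,t-2)$ and the light and messages sent by $(v\pm1,t-1)$. All the light that a step sends to one neighbor is called a *pulse*. A step is thus a quantum instrument controlled by the outcomes in its causal past.

Start the protocol at time $\tau$. It then ends within the steps $1\le t\le t_0$, where $t_0\le\Theta/\tau+2$. Earlier steps do nothing. Later steps discard their inputs and emit vacuum. We fix any shared randomness at its best value.

We represent a fiber by a beam splitter with vacuum in its other ports. It divides each pulse into the transmitted share, $J+1$ lost shares numbered $1,\dots,J+1$, and a remainder. Each of the $J+2$ shares receives the fraction $\eta$, which is possible because $(J+2)\eta\le1$.

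The output of this beam splitter is invariant under permutations of the shares. This is clear for coherent inputs, and these span the input space. Hence:

> **Exchange rule.** Until a transmitted share is absorbed, it may be replaced in any entropy by a lost share of the same pulse that does not otherwise appear in that entropy.

The *environment* $E$ consists of the lost shares, the remainders, and systems that purify whatever the steps discard. The record of all outcomes is $Z$. Given the record, the global state is pure.

The *cone* of a step $g=(v,t)$ is the set of steps $(w,t')$ with $t'\le t-|w-v|$. Those with equality form its left arm ($w\le v$) and its right arm ($w\ge v$). Carry out exactly the steps of the cone, and pass their pulses through the beam splitters. Apart from the environment and the record $Z_g$ of the cone, the resulting state contains:

- $A$, the memory of node $v$;
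- $L$, the memories of the nodes $w<v$, together with the part of $O_A$ written so far;
- $R$, the memories of the nodes $w>v$, together with the part of $O_B$ written so far;
- $\lambda$, the transmitted shares sent to the right by the right arm;
- $\pi$, the transmitted shares sent to the left by the left arm.

Every other transmitted share has been absorbed inside the cone.

### 2. The conditioning systems

Put $B=\beta(N-1)J$, which is even and at least $N$. *Block* $r$ consists of the steps with $(r-1)B<t\le rB$. Its environment is $E_r$, its record is $Z_r$, and $W_r=E_rZ_r$.

Choose $j$ uniformly from $\{1,\dots,J\}$. Independently, choose a random set $H$ of blocks by tossing a fair coin for each block. These choices belong to the analysis and do not affect the protocol.

*Stage* $r$ deals with the cones of steps with $(r-1)B\le t\le rB$. In this stage, the blocks up to $r-2$ are *old*, and the blocks $r-1$ and $r$ are *recent*. Since $B\ge N$, each of these cones contains all old blocks, and its arms are recent.

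For such a cone, the system $C=C^j$ consists of:

- the record $Z_g$;
- the whole environment of the old blocks that lie in $H$;
- the lost shares $1,\dots,j$ of every recent pulse emitted in the cone.

The system $\bar C=\bar C^j$ consists of the rest of the cone's environment and a copy of $Z_g$. If $U,V,W$ partition the systems $L,A,R,\lambda,\pi$, duality gives

$$S(U|VC)=-S(U|W\bar C).$$

### 3. The outputs are almost independent of the environment

A pair of qubits with infidelity $\varepsilon_i$ has conditional entropy at most $h(\varepsilon_i)+\varepsilon_i\log_23-1$. Indeed, twirling it into a Werner state cannot decrease the conditional entropy, which is concave.

Subadditivity of the conditional entropy and concavity of $h$ then give $S(O_A|O_BZ)\le-(1-\kappa)n$. The final corrections do not change this quantity. The same holds with the two registers exchanged. By duality, for $O=O_A$ or $O=O_B$,

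$$S(O|EZ)\ge(1-\kappa)n,\qquad I(O:EZ)\le\kappa n .\tag{B1}$$

Let $K_r$ consist of $Z_1,\dots,Z_r$ and those $E_{r'}$ with $r'\le r$ and $r'\in H$. Define

$$\ell_r(O)=\mathbb E_H\,I(O:W_{r-1}W_r|K_{r-2}).$$

With probability $1/4$, independently of the older coins, both $r-1$ and $r$ lie in $H$. Hence $\ell_r(O)\le4\,\mathbb E_HI(O:K_r|K_{r-2})$. The right side telescopes over even $r$ and over odd $r$, so

$$\sum_r\ell_r(O)\le8\kappa n .\tag{B2}$$

We use $\ell_r$ as follows. Let $O_g$ be the part of $O$ written in a cone of stage $r$. Let $U$ and $V$ be disjoint parts of the cone's recent environment, and let $E^{\rm old}_H$ be the environment of the old blocks in $H$. Then

$$\mathbb E_H\,I(O_g:U\,|\,VZ_gE^{\rm old}_H)\le\ell_r(O).\tag{B3}$$

To see this, note that $Z_g$ determines which qubits of $O$ form $O_g$, and that later steps do not act on any of these systems. Moreover, $U$, $V$ and the recent part of $Z_g$ are parts of $W_{r-1}W_r$. The chain rule gives Eq. (B3). The same bound holds with $H$ replaced by its complement, which has the same distribution.

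### 4. Propagation along light rays

For each cone define

$$X=I(L:AR\lambda\,|\,C),\qquad\hat X=I(LA:R\lambda\,|\,C),$$

$$Y=I(LA\pi:R\,|\,C\lambda),\qquad\hat Y=I(L\pi:AR\,|\,C\lambda).$$

Within one stage,

$$X(v,t)\le\hat X(v-1,t-1)\quad(v\ge2),\qquad Y(v,t)\le\hat Y(v+1,t-1)\quad(v\le N-1).\tag{B4}$$

For the first inequality, let primes refer to the cone of $(v-1,t-1)$. The cone of $(v,t)$ is the primed cone together with the right arm of $(v,t)$. The steps of this arm act only on $R'\lambda'$ and read a copy of the record in $C'$. They produce $A$, $R$, $\lambda$ and the new part $D$ of $C=C'D$. The system $L=L'A'$ is untouched. Therefore

$$X=I(L:AR\lambda|C'D)\le I(L:AR\lambda D|C')\le I(L'A':R'\lambda'|C').$$

For the second inequality, let primes refer to the cone of $(v+1,t-1)$. Now the left arm of $(v,t)$ is added. It acts only on $L'\pi'$, and $R=A'R'$ is untouched. We have $C\lambda=C'\lambda'D$, where $D$ is produced by this arm and includes the transmitted share that $(v,t)$ sends to the right. Therefore

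$$Y\le I(LA\pi D:R\,|\,C'\lambda')\le I(L'\pi':A'R'\,|\,C'\lambda').$$

### 5. The balance at one step

The chain rule gives

$$\hat X-X=I(A:R\lambda|C)-I(A:L|C),\qquad\hat Y-Y=I(A:L\pi|C\lambda)-I(A:R|C\lambda).$$

Adding these and applying the chain rule again, the system $R$ drops out:

$$\hat X+\hat Y=X+Y+\gamma,\qquad\gamma=I(A:\lambda\pi\,|\,LC).\tag{B5}$$

At $v=1$, the system $\pi$ is empty and $L$ is the written part of $O_A$. There

$$\hat X=Y+\gamma+\delta,\qquad\delta=I(L:\lambda|C).$$

At $v=N$, the system $\lambda$ is empty and $R$ is the written part of $O_B$. There

$$\hat Y=X+\gamma+\bar\delta,\qquad\bar\delta=I(R:\pi|LAC)=I(R:\pi|\bar C),$$

where the last equality is duality.

Let $\Phi(t)$ be the sum, over the steps $(v,t)$ at time $t$, of $X$ for $v\ge2$ and of $Y$ for $v\le N-1$. It has exactly one term for each of the $N-1$ links. Equation (B4) and the three identities above give, within one stage,

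$$\Phi(t+1)\le\Phi(t)+\sum_v\gamma(v,t)+\delta(t)+\bar\delta(t).\tag{B6}$$

The terms $\delta$ and $\bar\delta$ occur only when node $1$ or node $N$, respectively, has a step at time $t$.

We now average over $j$. In $\gamma$, replace each transmitted share in $\lambda\pi$ by the lost share $j+1$ of the same pulse. These lost shares belong to $C^{j+1}$, so

$$\gamma\le I(A:C^{j+1}|LC^j).$$

The sum over $j$ telescopes to $I(A:C^{J+1}|LC^1)\le2m_v$. Thus

$$\mathbb E\,\gamma(v,t)\le2m_v/J .\tag{B7}$$

In the same way, $\delta\le I(L:C^{j+1}|C^j)$. In $\bar\delta$ we replace $\pi$ by the lost shares numbered $j$, which lie outside $\bar C^j$. This gives $\bar\delta\le I(R:\bar C^{j-1}|\bar C^j)$. Both sums over $j$ telescope to expressions of the form (B3), so

$$\mathbb E\,\delta\le\ell_r(O_A)/J,\qquad\mathbb E\,\bar\delta\le\ell_r(O_B)/J .\tag{B8}$$

### 6. The change of stage

At $t=rB$ we pass from stage $r$ to stage $r+1$. Block $r-1$ becomes old, so a part $D$ of $E_{r-1}$ moves from $C$ to $\bar C$, or from $\bar C$ to $C$. By duality,

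$$X=S(L|C)+S(L|\pi\bar C),\qquad Y=S(R|\lambda C)+S(R|\bar C).$$

Consider $X$. The term whose conditioning gains $D$ does not increase. The other term increases by $I(L:D|V)$, where $V$ is its new conditioning system.

If $V$ contains $\pi$, replace $\pi$ by the lost shares numbered $j$. This is allowed because these pulses come from block $r$, so their shares numbered $j$ lie neither in $\bar C$ nor in $D$.

The memories in $L$ contribute at most $2M$ to $I(L:D|V)$. By Eq. (B3), the output qubits in $L$ contribute at most $\ell_r(O_A)$ on average. The same argument applies to $Y$, with $\lambda$ replaced by the lost shares numbered $j+1$.

Each term of $\Phi$ therefore increases on average by at most

$$2M+\ell_r(O),\tag{B9}$$

where $O=O_A$ for a term $X$ and $O=O_B$ for a term $Y$. Since $B$ is even, a given link has the same type of term at every change of stage.

### 7. Summation

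Initially $\Phi(0)=0$. Stop at the first multiple of $B$ that is at least $t_0+N+1$. In every cone at that time, all outputs have been written, all memories have been discarded, and the light in flight is vacuum. By Eq. (B1), each term of $\Phi$ is then

$$I(O_A:O_B|C)=S(O_A|C)+S(O_A|\bar C)\ge2(1-\kappa)n .$$

We add up the increments of $\mathbb E\Phi$:

- Each node has at most $(t_0+1)/2$ steps with $\gamma\ne0$. By Eq. (B7), they contribute at most $(t_0+1)M/J$ in total.
- Each end node has $B/2$ steps per stage. By Eqs. (B8) and (B2), the terms $\delta$ and $\bar\delta$ contribute at most $8B\kappa n/J$.
- There are at most $(t_0+N)/B$ changes of stage. By Eqs. (B9) and (B2), they contribute at most $(N-1)\,[\,2M(t_0+N)/B+8\kappa n\,]$.

Inserting $B=\beta(N-1)J$ gives

$$2(N-1)\,n\,\big[1-(5+4\beta)\kappa\big]\le\frac MJ\,(t_0+N)\Big(1+\frac2\beta\Big).$$

Since $t_0\le\Theta/\tau+2$, this proves Eq. (5). ∎

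## Appendix C: Control of the symmetric states

Controllability is known for two ground levels and one Rydberg level [20]. We need the following multilevel version.

Write $|\mathbf k\rangle$ for the symmetric state with populations $k_0,\dots,k_q$, where level $0$ is the reservoir. Write $|\mathbf k-\mathbf e_i;\rho\rangle$ for the state in which one atom has moved from level $i$ to the Rydberg level $\rho$.

Under perfect blockade, a resonant pulse on the transition $i\leftrightarrow\rho$ couples these two states with a strength proportional to $\sqrt{k_i}$. Call each such pair of states an *edge*. Two laser phases give the Hamiltonians

$$H_x^{i\rho}=\sum_{\mathbf k}\sqrt{k_i}\,\sigma_x^{\mathbf k},\qquad H_y^{i\rho}=\sum_{\mathbf k}\sqrt{k_i}\,\sigma_y^{\mathbf k},$$

where the Pauli matrices act on disjoint edges. Their commutator gives the diagonal operator $H_z^{i\rho}=\sum_{\mathbf k}k_i\sigma_z^{\mathbf k}$.

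Fix a transition $i\leftrightarrow\rho$. For each level $l$, pick an available transition $l\leftrightarrow\rho'$. Across the edge $\mathbf k$ of the fixed transition, the eigenvalue of $H_z^{l\rho'}$ changes by

$$\omega_l=\begin{cases}2k_l+1-\delta_{li},&\rho'=\rho,\\ k_l,&\rho'\neq\rho.\end{cases}$$

The double commutator with $H_z^{l\rho'}$ multiplies $\sigma_x^{\mathbf k}$ and $\sigma_y^{\mathbf k}$ by $\omega_l^2$. The numbers $\omega_0^2,\dots,\omega_q^2$ determine $\mathbf k$. By Lagrange interpolation, a polynomial in these double commutators therefore isolates any single edge.

The Lie algebra thus contains $\sigma_x$ and $\sigma_y$ on every edge. The graph of edges is connected, because any atom can be returned to the reservoir. Hence the algebra contains all traceless Hamiltonians, and every unitary is, up to a phase, a finite product of pulses [21].

Take as register the states $|\mathbf k\rangle$ with $k_0\ge1$. There are $\binom{N_a-1+q}{q}$ of them. Together with their partners $|\mathbf k-\mathbf e_0;\rho\rangle$, for one cavity-coupled Rydberg level $\rho$, they span the register tensored with one further qubit, which we call the *port*.

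The cavity-assisted transition of Ref. [4] couples $|\mathbf k-\mathbf e_0;\rho\rangle$ with an empty cavity to $|\mathbf k\rangle$ with one photon. Its strength is proportional to $\sqrt{k_0}$, and the laser sets its phase. The state $|\mathbf k\rangle$ with an empty cavity is uncoupled.

The interpolation argument gives independent rotations for the different values of $k_0$. One pulse sequence therefore exchanges a port excitation with a cavity photon, in either direction, without disturbing the register.

Emission and absorption of a time-bin photon consist of two such exchanges and unitaries on the register and the port. A qubit is measured or reset by moving it to the port and sending the resulting light to a detector, taken to be ideal. This removes no atom from the ensemble. All operations of Sec. III A are thus available.
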